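\documentclass[a4paper,fleqn,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cor}{\mathcal{C}}
\newcommand{\Dist}{\mathcal{P}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\spec}{\Delta(\mathcal{G})}
\newcommand{\Frate}{\overline{F}}
\newcommand{\Hrate}{\overline{H}}
\DeclareMathOperator{\supp}{supp}
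\DeclareMathOperator{\Var}{Var}

\title{A Shannon--McMillan--Breiman theorem for sources with an ambiguous alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tasn\'adi and Vrana defined an asymptotic equipartition property for sources with partially distinguishable letters, using the asymptotic spectrum of graphs, and proved it for irreducible Markov chains. We prove it for every stationary ergodic source, in an almost sure form, and determine exactly which stationary sources have it. The distinguishability relation may itself have memory. For letterwise relations we also find the optimal rate of encoding an ergodic source in any ambiguous code alphabet and, for Markov chains, the second-order term with a remainder of the optimal order $\log n$. We answer all three problems posed by Tasn\'adi and Vrana, one positively and two negatively.
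\end{abstract}

\section{Introduction}

The Shannon--McMillan--Breiman theorem \cite{shannon,mcmillan,breiman} gives two meanings to the entropy rate $\Hrate$ of an ergodic source. The first concerns sets: the smallest set of $n$-letter strings carrying a fixed probability $c\in(0,1)$ has $2^{n\Hrate+o(n)}$ elements. The second, which is stronger, concerns individual outputs: almost surely, the first $n$ letters form a string of probability $2^{-n\Hrate+o(n)}$.

When some letters can be mistaken for each other, the number of strings in a set overstates its size. K\"orner \cite{korner} described this situation by a graph on the alphabet, measured a set of strings by the number of classes of mutually confusable strings needed to cover it, and found the growth rate for memoryless sources, the graph entropy. The fractional version of this covering number is one of a whole family of measures of size, Zuiddam's asymptotic spectrum of graphs \cite{zuiddam}, which also contains the Lov\'asz number and the fractional Haemers bounds. Together its elements, the spectral points, decide whether long blocks over one ambiguous alphabet can be encoded in another.

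Let $G_n$ be the confusability graph of the $n$-letter strings and $\mu_n$ their distribution. For a spectral point $f$ and $c\in(0,1)$ put
\begin{equation}\label{eq:L}
L_n(c)=\min_{\substack{S\subseteq V(G_n)\\ \mu_n(S)\ge c}}\log f(G_n[S]).
\end{equation}
Following Tasn\'adi and Vrana \cite{TV}, we say that the asymptotic equipartition property holds if, for every $f$, the sequence $L_n(c)/n$ has a limit that does not depend on $c$. For strong powers $G_n=G^{\boxtimes n}$, Vrana \cite{vrana} proved this for memoryless sources, with the probabilistic refinement $F(G,\mu_1)$ of $f$ as the limit. The main theorem of \cite{TV} proves it for irreducible stationary Markov chains, and hence for their functions, with the $F$-rate $\Frate=\lim_n\frac1nF(G_n,\mu_n)$ as the limit. That proof counts second-order type classes, so it depends on the Markov property. Relations with memory, considered by Boreland \cite{boreland}, are mentioned in \cite{TV} but not treated.

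In this work we remove both restrictions. We attach to each spectral point an information density $\imath_n$, a function on $n$-letter strings that equals $-\log\mu_n$ when all strings are distinguishable. Our main result, Theorem~\ref{thm:main}, shows that for every stationary ergodic source, every shift-invariant confusability relation and every spectral point,
\begin{equation}
\frac1n\imath_n\to\Frate\quad\text{almost surely,}\qquad\frac1nL_n(c)\to\Frate\quad\text{for all }c\in(0,1).
\end{equation}
For a general stationary source, $\imath_n/n$ converges to the $F$-rate of the ergodic component. The asymptotic equipartition property then holds if and only if, for each $f$, almost all components have the same $F$-rate. Under the original hypotheses of \cite{TV} we sharpen the conclusion to
\begin{equation}
L_n(c)=n\Frate+\sigma\sqrt n\,\Phi^{-1}(c)+O(\log n),
\end{equation}
where $\sigma\ge0$ does not depend on $c$ and $\Phi$ is the standard normal distribution function.

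Our starting point is Vrana's theorem that $F(G,\cdot)$ is the entropy function of a convex corner, together with the antiblocking duality of Csisz\'ar, K\"orner, Lov\'asz, Marton and Simonyi \cite{CKLMS}. These let us apply the information spectrum method \cite{han} to every spectral point. The density $\imath_n$ is analogous to the growth of a log-optimal portfolio \cite{AC} and to quantities used in lossy compression \cite{KZ,KoV}. Indeed, for the fractional clique cover number and strong powers the question is one of rate-distortion theory at zero distortion, and ergodic sources are classical in that theory \cite{kiefferconverse}. A general spectral point is given only by axioms and comes with no such coding description. The ergodic theorem for corners that we need is, for ergodic sources, in substance due to Kieffer \cite{kieffer}, and we include a short proof. Convex sets that are closed under tensor products together with their polars also underlie the generalized equipartition theorem of Fang, Fawzi and Fawzi \cite{FFF}. For Markov chains with fully distinguishable letters the second-order term is known \cite{hayashi,KV}.

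Section~\ref{sec:ambiguous} collects the facts about spectral points and convex corners. Section~\ref{sec:density} introduces the information density and shows that, for an arbitrary source, the common limit is always the $F$-rate, which solves \cite[Problem 4.4]{TV}. Section~\ref{sec:stationary} proves the main theorem, and Section~\ref{sec:coding} derives coding theorems from it. Section~\ref{sec:markov} treats the second-order term. Section~\ref{sec:examples} gives negative answers to \cite[Problems 2.4 and 5.4]{TV}.

\section{Ambiguous alphabets and convex corners}\label{sec:ambiguous}

Logarithms are to base $2$. We write $\Dist(V)$ for the set of distributions on a finite set $V$ and $H(P)$ for the Shannon entropy. Graphs are finite and simple, and edges join confusable letters. Two vertices are \emph{distinguishable} if they are distinct and nonadjacent. In the strong product $G\boxtimes G'$, two pairs are distinguishable when they are so in some coordinate. We write $G\le G'$ if some map $V(G)\to V(G')$ preserves distinguishability. This preorder is compatible with $\boxtimes$.

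The asymptotic spectrum $\spec$ consists of the nonnegative graph parameters $f$ that are additive under disjoint union, multiplicative under $\boxtimes$, monotone under $\le$, and equal to $N$ on the edgeless graph $\overline{K_N}$. The duality theorem \cite[Theorem 1.1]{zuiddam} states that if $f(G)\le f(G')$ for all $f\in\spec$, then
\begin{equation}\label{eq:duality}
G^{\boxtimes j}\le\overline{K_{N_j}}\boxtimes G'^{\boxtimes j}\qquad\text{with }\log N_j=o(j).
\end{equation}

A \emph{convex corner} is a compact convex set $\Cor\subseteq\mathbb{R}_{\ge0}^V$ with nonempty interior such that $0\le u\le v\in\Cor$ implies $u\in\Cor$. Its antiblocker $\Cor^\flat=\{w\ge0:\langle v,w\rangle\le1\text{ for all }v\in\Cor\}$ is again a convex corner, and $\Cor^{\flat\flat}=\Cor$. For $P\in\Dist(V)$ put
\begin{equation}
\ell(P,v)=-\sum_{x\in\supp P}P(x)\log v(x),\qquad H_{\Cor}(P)=\min_{v\in\Cor}\ell(P,v).
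\end{equation}
A minimizer is called \emph{optimal} for $P$. On $\supp P$ it is positive and, by strict concavity of the logarithm, unique.

The probabilistic refinement of $f\in\spec$ is $F(G,P)=\lim_n\frac1n\log f(G^{\boxtimes n}[\mathcal{T}_n])$, where $\mathcal{T}_n\subseteq V(G)^n$ are type classes whose types tend to $P$. On an edgeless graph it equals $H(P)$. We use the following results of \cite[Theorem 1.1, Sections 3 and 5]{vrana}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $0\le F(G,P)\le H(P)$, and $\log f(G[S])=\max\{F(G,Q):\supp Q\subseteq S\}$ for nonempty $S\subseteq V(G)$.
\item\label{F2} If $P\in\Dist(V(G)\times V(G'))$ has marginals $Q$ and $Q'$, then
\[
0\le F(G,Q)+F(G',Q')-F(G\boxtimes G',P)\le H(Q)+H(Q')-H(P).
\]
\item\label{F3} Deleting edges of $G$ does not decrease $F(G,P)$.
\item\label{F4} There is a convex corner $\A(G)$ with $F(G,P)=H_{\A(G)}(P)$ for all $P$. In particular, $F(G,\cdot)$ is concave.
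\end{enumerate}
We put $\B(G)=\A(G)^\flat$. Unless stated otherwise, $f$ is fixed and omitted from the notation.

The next lemma is standard \cite{CKLMS}. We give its proof because everything below rests on it.

\begin{lemma}\label{lem:corner}
Let $\Cor$ be a convex corner and let $u\in\Cor$ be optimal for $P$.
\begin{enumerate}
\item $\sum_{x\in\supp P}P(x)v(x)/u(x)\le1$ for every $v\in\Cor$.
\item The vector $P/u$, taken to be $0$ outside $\supp P$, lies in $\Cor^\flat$ and is optimal there for $P$. Moreover, $H_{\Cor}(P)+H_{\Cor^\flat}(P)=H(P)$.
\item A vector $v\ge0$ lies in $\Cor$ if and only if $\ell(Q,v)\ge H_{\Cor}(Q)$ for every distribution $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): The right derivative of $s\mapsto\ell(P,(1-s)u+sv)$ at $0$ is nonnegative.

(ii): By (i), $P/u\in\Cor^\flat$. For $w\in\Cor^\flat$, Jensen's inequality gives $\ell(P,u)+\ell(P,w)-H(P)\ge-\log\langle u,w\rangle\ge0$. The left side vanishes for $w=P/u$.

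(iii): Necessity is clear. If $v\notin\Cor=\Cor^{\flat\flat}$, choose $w\in\Cor^\flat$ with $s=\langle v,w\rangle>1$ and let $Q(x)=v(x)w(x)/s$. Then
\[
\ell(Q,v)=H(Q)-\ell(Q,w)-\log s<H(Q)-H_{\Cor^\flat}(Q)=H_{\Cor}(Q).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:AB}
Let $G$ and $G'$ be nonempty graphs.
\begin{enumerate}
\item Both $\A(G)$ and $\B(G)$ contain $\Dist(V(G))$ and are contained in $[0,1]^{V(G)}$.
\item If $u\in\A(G)$ and $v\in\A(G')$, then $u\otimes v\in\A(G\boxtimes G')$. The same holds for $\B$.
\item If $G'$ arises from $G$ by deleting edges, then $\A(G')\subseteq\A(G)$ and $\B(G)\subseteq\B(G')$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:corner}(iii). The entropy functions of the two corners are $F$ and $H-F$, and both lie between $0$ and $H$. Since $\ell(Q,P)\ge H(Q)$ for distributions $P$, and $\ell(Q,v)=-\log v(x)$ when $Q$ is the point mass at $x$, we get (i). If $P$ has marginals $Q,Q'$, then $\ell(P,u\otimes v)=\ell(Q,u)+\ell(Q',v)$. The two inequalities in \ref{F2} say that $F$ and $H-F$ are subadditive, so (ii) follows. Part (iii) follows from \ref{F3}.
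\end{proof}

From now on $\X$ is an alphabet with $d\ge2$ letters, and $\GG=(G_n)_{n\ge1}$ is a sequence of graphs with $V(G_n)=\X^n$.

\begin{definition}
The sequence $\GG$ is \emph{supermultiplicative} if $E(G_{m+n})\subseteq E(G_m\boxtimes G_n)$ for all $m,n$. It is \emph{submultiplicative} if $E(G_{m+n})\supseteq E(G_m\boxtimes G_n)$ for all $m,n$.
\end{definition}

\begin{example}\leavevmode
\begin{enumerate}
\item The strong powers of a graph $G$ have both properties. For this sequence we write $G$ in place of $\GG$.
\item Take a reflexive, symmetric and shift-invariant confusability relation on infinite strings. Join two distinct words of length $n$ if they have confusable extensions. Corresponding subwords of joined words are then equal or joined, so the sequence is supermultiplicative. This is the setting of \cite[Section 5.3]{boreland} and \cite[Section 2]{TV}.
\item Costrong and lexicographic powers are submultiplicative. So are the graphs that join words at Hamming distance at most $\delta n$, for a fixed $\delta$.
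\end{enumerate}
\end{example}

\section{Information density}\label{sec:density}

\begin{definition}
Let $a\in\A(G)$ be optimal for $P\in\Dist(V(G))$. The \emph{information density} of $(G,P)$ with respect to $f$ is the function $\imath=-\log a$ on $\supp P$.
\end{definition}

Applying Lemma~\ref{lem:corner}(i) to the uniform distribution for the last inequality, we have
\begin{equation}\label{eq:basic}
\imath\ge0,\qquad\E_P\,\imath=F(G,P),\qquad\E_P\,2^{\imath}\le|V(G)|.
\end{equation}
The distribution of $\imath$ controls the value of $f$ on probable sets from both sides.

\begin{lemma}\label{lem:oneshot}
For every $t\in\mathbb{R}$ and $S\subseteq V(G)$,
\begin{equation}
f(G[\{\imath\le t\}])\le2^t,\qquad f(G[S])\ge2^t\bigl(P(S)-P(\imath<t)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
If $Q$ is supported in $\{\imath\le t\}$, then $F(G,Q)\le\ell(Q,a)\le t$. The first inequality follows from \ref{F1}.

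For the second, let $b=P/a\in\B(G)$ and
\[
s=\sum_{x\in S}b(x)=\sum_{x\in S\cap\supp P}P(x)2^{\imath(x)}\ge2^t\bigl(P(S)-P(\imath<t)\bigr).
\]
We may assume $s>0$. Let $Q$ equal $b/s$ on $S$ and $0$ elsewhere. Then $H(Q)-F(G,Q)\le\ell(Q,b)=H(Q)-\log s$. Hence $\log f(G[S])\ge F(G,Q)\ge\log s$.
\end{proof}

A \emph{source} is a probability measure $\mu$ on $\X^\infty$, and $\mu_n$ denotes the distribution of its first $n$ letters. Functions on $\X^n$ are also regarded as functions on $\X^\infty$. Let $a_n\in\A(G_n)$ be optimal for $\mu_n$, and put $b_n=\mu_n/a_n$ and $\imath_n=-\log a_n$. By Lemma~\ref{lem:corner}(ii), $b_n$ is optimal for $\mu_n$ in $\B(G_n)$. We write $\Frate(\GG,\mu)=\lim_n\frac1nF(G_n,\mu_n)$ when the limit exists.

For the quantity \eqref{eq:L} and any $\delta>0$, Lemma~\ref{lem:oneshot} gives
\begin{align}
\mu(\imath_n\le t)\ge c&\implies L_n(c)\le t,\label{eq:upper}\\
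\mu(\imath_n<t)\le c-\delta&\implies L_n(c)\ge t+\log\delta.\label{eq:lower}
\end{align}

\begin{proposition}\label{prop:equiv}
Let $\GG$ be any sequence of graphs, $\mu$ any source and $R\in\mathbb{R}$. The following are equivalent:
\begin{enumerate}
\item $L_n(c)/n\to R$ for every $c\in(0,1)$;
\item $\imath_n/n\to R$ in probability.
\end{enumerate}
If they hold, then $\Frate(\GG,\mu)$ exists and equals $R$.
\end{proposition}
\begin{proof}
(ii)$\implies$(i): Use \eqref{eq:upper} with $t=n(R+\epsilon)$, and \eqref{eq:lower} with $t=n(R-\epsilon)$ and $\delta=c/2$.

(i)$\implies$(ii): If (ii) fails, there are $\epsilon>0$ and $\delta\in(0,1/2)$ such that one of
\[
\mu(\imath_n\le n(R-\epsilon))\ge\delta,\qquad\mu(\imath_n<n(R+\epsilon))\le1-2\delta
\]
holds for infinitely many $n$. For those $n$ we get $L_n(\delta)\le n(R-\epsilon)$ or $L_n(1-\delta)\ge n(R+\epsilon)+\log\delta$, respectively. Either contradicts (i).

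Finally, \eqref{eq:basic} and Jensen's inequality give
\begin{equation}\label{eq:ui}
\E\,2^{\imath_n/n}\le d.
\end{equation}
Thus the variables $\imath_n/n$ are uniformly integrable, and (ii) implies $\frac1nF(G_n,\mu_n)=\E\,\imath_n/n\to R$.
\end{proof}

The last assertion is the positive answer to \cite[Problem 4.4]{TV}. It requires no stationarity.

\section{Stationary sources}\label{sec:stationary}

Let $T$ be the shift on $\X^\infty$. Ergodic sources are always understood to be stationary. For $x\in\X^n$ and $k\le n$, let $P^k_x\in\Dist(\X^k)$ be the empirical distribution of the $n-k+1$ subwords of $x$ of length $k$. Call $x\in\X^\infty$ \emph{regular} if there is an ergodic source $\nu_x$ such that $P^k_{x_1\ldots x_n}\to(\nu_x)_k$ for every $k$. The regular strings form a shift-invariant Borel set. By Birkhoff's theorem, if $\nu$ is ergodic then $\nu_x=\nu$ for $\nu$-almost every $x$. By the ergodic decomposition theorem, if $\mu$ is stationary then almost every $x$ is regular and $\mu=\int\nu_x\,d\mu(x)$ (see \cite{gray}).

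\subsection{Sequences of corners}

Call a sequence of convex corners $\Cor_n$ \emph{admissible} if $\Dist(\X^n)\subseteq\Cor_n\subseteq[0,1]^{\X^n}$ and $u\otimes v\in\Cor_{m+n}$ whenever $u\in\Cor_m$ and $v\in\Cor_n$. We fix such a sequence in this subsection. For stationary $\nu$ the numbers $H_{\Cor_n}(\nu_n)$ are subadditive, so
\begin{equation}\label{eq:lambda}
\lambda(\nu):=\lim_{n\to\infty}\frac1nH_{\Cor_n}(\nu_n)=\inf_{n\ge1}\frac1nH_{\Cor_n}(\nu_n).
\end{equation}
Let $U_n\in\Cor_n$ be the uniform distribution, and let $U_0=1$.

\begin{lemma}\label{lem:sliding}
Let $w\in\Cor_k$ be strictly positive and $n\ge k$. There is $v\in\Cor_n$ such that
\begin{equation}
-\log v(x)\le\frac nk\,\ell(P_x^k,w)+2k\log d\qquad\text{for all }x\in\X^n.
\end{equation}
\end{lemma}
\begin{proof}
For $0\le s<k$ write $n=s+qk+r$ with $0\le r<k$, and let $v_s=U_s\otimes w^{\otimes q}\otimes U_r\in\Cor_n$. Let $v$ be the average of these $k$ vectors. Each window of $k$ consecutive positions carries a factor $w$ in exactly one $v_s$. By convexity of $-\log$,
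\[
-\log v(x)\le-\frac1k\sum_{i=0}^{n-k}\log w(x_{i+1}\ldots x_{i+k})+2k\log d.
\]
The first term on the right is $\frac{n-k+1}{k}\ell(P_x^k,w)$, and $\ell(P_x^k,w)\ge0$.
\end{proof}

The matching lower bound is a sample converse in the sense of Kieffer \cite{kieffer,kiefferconverse}. The proof uses greedy parsing, as in \cite{OW,steele}.

\begin{lemma}\label{lem:converse}
Let $\nu$ be ergodic and let $v_n\in\Cor_n$ be arbitrary. Then $\liminf_n-\frac1n\log v_n\ge\lambda(\nu)$ holds $\nu$-almost surely.
\end{lemma}
\begin{proof}
Suppose that the set $E=\{\liminf_n-\frac1n\log v_n<r\}$ has positive measure. Then $r>0$, and it suffices to show $\lambda(\nu)\le r$. Put
\[
w_n=\frac1n\sum_{j=0}^{n-1}U_j\otimes v_{n-j}\in\Cor_n,\qquad p_n=\frac1{2n(n+1)},
\]
and let $\tau(x)$ be the least $n\ge1$ with $p_nw_n(x)\ge2^{-rn}$, or $\infty$ if there is none. By ergodicity, for almost every $x$ there is $j\ge0$ with $T^jx\in E$. For $n>j$ we have $w_n(x)\ge n^{-1}d^{-j}v_{n-j}(T^jx)$. Since the inequality defining $E$ is strict, it follows that $\tau<\infty$ almost surely.

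Define $W_0=1$ and
\[
W_N=\frac12U_1\otimes W_{N-1}+\sum_{n=1}^Np_n\,w_n\otimes W_{N-n}.
\]
The coefficients add up to at most $1$, so $W_N\in\Cor_N$ by induction. We claim that for every $x$,
\begin{equation}\label{eq:parse}
-\log W_N(x)\le rN+\log(2d)\,\bigl|\{0\le i<N:\tau(T^ix)>N-i\}\bigr|.
\end{equation}
This is trivial for $N=0$. If $n=\tau(x)\le N$, then $W_N(x)\ge2^{-rn}W_{N-n}(T^nx)$, and we apply the induction hypothesis to $N-n$ and $T^nx$. Otherwise the index $i=0$ is counted in \eqref{eq:parse}. In that case we use $W_N(x)\ge(2d)^{-1}W_{N-1}(Tx)$ and the induction hypothesis for $N-1$ and $Tx$. This proves the claim.

Integrating \eqref{eq:parse} and using stationarity, we obtain
\[
H_{\Cor_N}(\nu_N)\le\ell(\nu_N,W_N)\le rN+\log(2d)\sum_{m=1}^N\nu(\tau>m)=rN+o(N).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:corners}
Let $\mu$ be a source under which almost every string is regular, and let $u_n\in\Cor_n$ be optimal for $\mu_n$. Then
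\begin{equation}\label{eq:limsup}
\limsup_{n\to\infty}-\frac1n\log u_n(x)\le\lambda(\nu_x)\qquad\text{for $\mu$-almost every }x.
\end{equation}
If $\mu$ is stationary, then $-\frac1n\log u_n(x)\to\lambda(\nu_x)$ for $\mu$-almost every $x$.
\end{proposition}
\begin{proof}
Fix $k$ and a strictly positive $w\in\Cor_k$, and let $v_n$ be the vectors from Lemma~\ref{lem:sliding}. We compare them with $u_n$ as in \cite{AC}. By Lemma~\ref{lem:corner}(i) and Markov's inequality, $\mu(v_n>n^2u_n)\le n^{-2}$. By the Borel--Cantelli lemma, almost surely $u_n\ge v_n/n^2$ for all large $n$. Hence, almost surely,
\[
\limsup_{n\to\infty}-\frac1n\log u_n(x)\le\frac1k\ell((\nu_x)_k,w).
\]
Take the infimum over a countable dense set of strictly positive $w\in\Cor_k$, and then over $k$. This gives \eqref{eq:limsup}.

The regular strings $x$ with $\liminf_n-\frac1n\log u_n(x)<\lambda(\nu_x)$ form a Borel set. By Lemma~\ref{lem:converse}, applied to the fixed sequence $(u_n)$, this set is null for every ergodic source. By the ergodic decomposition it is null for every stationary source, in particular for $\mu$ when $\mu$ is stationary.
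\end{proof}

\subsection{Asymptotic equipartition property}

\begin{theorem}\label{thm:main}
Let $\GG$ be supermultiplicative or submultiplicative, and let $\mu$ be a stationary source. For every $f\in\spec$ the rate $\Frate(\GG,\nu)$ exists for all stationary $\nu$. Put $R_f(x)=\Frate(\GG,\nu_x)$.
\begin{enumerate}
\item For every $f$ we have $\imath_n/n\to R_f$ almost surely and in $L^p(\mu)$ for all $1\le p<\infty$.
\item For every $f$ and $c\in(0,1)$,
\[
\inf\{r:\mu(R_f\le r)\ge c\}\le\liminf_{n\to\infty}\frac{L_n(c)}n\le\limsup_{n\to\infty}\frac{L_n(c)}n\le\inf\{r:\mu(R_f\le r)>c\}.
\]
The two outer terms agree for all but countably many $c$.
\item The pair $(\GG,\mu)$ has the asymptotic equipartition property if and only if each $R_f$ is almost surely constant.
\end{enumerate}
In particular, if $\mu$ is ergodic, then for every $f\in\spec$ and $c\in(0,1)$,
\begin{equation}\label{eq:main}
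\lim_{n\to\infty}\min_{\substack{S\subseteq\X^n\\ \mu_n(S)\ge c}}\frac1n\log f(G_n[S])=\Frate(\GG,\mu).
\end{equation}
\end{theorem}
\begin{proof}
(i): If $\GG$ is submultiplicative, the corners $\A(G_n)$ are admissible by Lemma~\ref{lem:AB}, and their rate \eqref{eq:lambda} is $\Frate(\GG,\nu)$. Almost sure convergence is Proposition~\ref{prop:corners} with $u_n=a_n$.

If $\GG$ is supermultiplicative, the corners $\B(G_n)$ are admissible by the same lemma. Their entropy functions are $H-F(G_n,\cdot)$. Therefore $\Frate(\GG,\nu)$ exists, and their rate is $\Hrate(\nu)-\Frate(\GG,\nu)$. The corners $\{v\ge0:\sum_xv(x)\le1\}$ are also admissible, with rate $\Hrate(\nu)$ and optimal vectors $\mu_n$. Applying Proposition~\ref{prop:corners} to both sequences, we get almost surely
\[
\frac{\imath_n(x)}n=-\frac1n\log\mu_n(x)+\frac1n\log b_n(x)\to\Hrate(\nu_x)-\bigl(\Hrate(\nu_x)-R_f(x)\bigr)=R_f(x).
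\]
In both cases \eqref{eq:ui} gives convergence in $L^p$.

(ii): If $\mu(R_f\le r)>c$ and $\epsilon>0$, then $\mu(\imath_n\le n(r+\epsilon))\ge c$ for large $n$, and \eqref{eq:upper} applies. If $\mu(R_f\le r)<c$, then there is $\delta>0$ with $\mu(\imath_n<nr)\le c-\delta$ for large $n$, and \eqref{eq:lower} applies. The outer terms differ only at jumps of the quantile function of $R_f$.

(iii): Combine (i) with Proposition~\ref{prop:equiv}. If $\mu$ is ergodic, then $\nu_x=\mu$ almost surely, which gives \eqref{eq:main}.
\end{proof}

For strong powers and an irreducible Markov chain, \eqref{eq:main} is \cite[Theorem 5.3]{TV}. The condition in (iii) does not follow from the classical equipartition property of $\mu$.

\begin{example}\label{ex:path}
Let $G$ be the path on $\{0,e,1\}$ with middle vertex $e$. Let $\mu$ be the equal mixture of the memoryless sources that are uniform on $\{0,1\}$ and on $\{0,e\}$. Both have entropy rate $1$, so $\mu$ has the classical property. Their $F$-rates are $1$ and $0$ for every spectral point. Hence $L_n(c)/n$ tends to $0$ for $c<1/2$ and to $1$ for $c>1/2$.
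\end{example}

\begin{remark}
For strong powers, (i)--(iii) also hold when $\mu$ is only asymptotically mean stationary, that is, when $\frac1n\sum_{i<n}\mu(T^{-i}E)$ converges for every measurable $E$. For such sources almost every $x$ is regular and $-\frac1n\log\mu_n(x)\to\Hrate(\nu_x)$ \cite{GK,gray}. Both sequences of corners are now admissible, so \eqref{eq:limsup} bounds the upper limits of $-\frac1n\log a_n$ and $-\frac1n\log b_n$ by $R_f(x)$ and $\Hrate(\nu_x)-R_f(x)$. Since $a_nb_n=\mu_n$, both bounds are limits. The rest of the proof is unchanged.
\end{remark}

\section{Coding theorems}\label{sec:coding}

The clique cover number $\overline\chi(G)$ is the least number of codewords in an encoding that separates distinguishable vertices. Its fractional version $\overline\chi^*$ is a spectral point whose refinement is the graph entropy $H(\overline G,P)$ of the complement \cite{korner,vrana}. Lov\'asz \cite{lovasz} proved $\overline\chi^*(G)\le\overline\chi(G)\le(1+\ln|V(G)|)\overline\chi^*(G)$. On subgraphs of $G_n$ the logarithms of the two parameters thus differ by $O(\log n)$. As in \cite[Proposition 5.5]{TV}, we obtain an extension of K\"orner's theorem.

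\begin{corollary}
If $\GG$ is supermultiplicative or submultiplicative and $\mu$ is ergodic, then for every $c\in(0,1)$,
\begin{equation}
\lim_{n\to\infty}\min_{\substack{S\subseteq\X^n\\ \mu_n(S)\ge c}}\frac1n\log\overline\chi(G_n[S])=\lim_{n\to\infty}\frac1nH(\overline{G_n},\mu_n).
\end{equation}
\end{corollary}

If the code alphabet is ambiguous too, all spectral points matter at once, while the minimizing set in \eqref{eq:main} depends on $f$. For strong powers this dependence can be removed.

\begin{proposition}\label{prop:uniform}
Let $G$ be a graph on $\X$, let $\mu$ be ergodic and let $\epsilon>0$. There are sets $S_n\subseteq\X^n$ with $\mu_n(S_n)\to1$ and an integer $n_0$ such that
\begin{equation}
\log f(G^{\boxtimes n}[S_n])\le n\bigl(\Frate(G,\mu)+\epsilon\bigr)\qquad\text{for all }n\ge n_0\text{ and all }f\in\spec.
\end{equation}
\end{proposition}
\begin{proof}
Choose $k$ with $(H(\mu_k)+2)/k\le\Hrate(\mu)+\epsilon/2$. Let $S_n$ consist of the strings $x$ with $\|P^k_x-\mu_k\|_1\le1/(1+k\log d)$. These choices do not involve $f$, and $\mu_n(S_n)\to1$ by ergodicity.

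Now fix $f$ and put $F_k=F(G^{\boxtimes k},\mu_k)$. Formula \eqref{eq:lambda} for the corners $\B(G^{\boxtimes n})$ gives $\Hrate(\mu)-\Frate(G,\mu)\le(H(\mu_k)-F_k)/k$, an inequality also noted in \cite[Section 4.1]{TV}. Therefore $(F_k+2)/k\le\Frate(G,\mu)+\epsilon/2$.

The vector $w=(a_k+U_k)/2\in\A(G^{\boxtimes k})$ satisfies $\ell(\mu_k,w)\le F_k+1$ and $0\le-\log w\le1+k\log d$. Thus $\ell(P_x^k,w)\le F_k+2$ for $x\in S_n$. Let $v\in\A(G^{\boxtimes n})$ be given by Lemma~\ref{lem:sliding}. By \ref{F1} and \ref{F4},
\[
\log f(G^{\boxtimes n}[S_n])\le\max_{x\in S_n}\bigl(-\log v(x)\bigr)\le n\bigl(\Frate(G,\mu)+\epsilon/2\bigr)+2k\log d.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:coding}
Let $G$ be a graph on $\X$, let $\mu$ be ergodic, and let $\Gamma$ be a graph with at least two distinguishable vertices. Let $M_n(c)$ be the least $m$ such that $G^{\boxtimes n}[S]\le\Gamma^{\boxtimes m}$ for some $S$ with $\mu_n(S)\ge c$. Then for every $c\in(0,1)$,
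\begin{equation}
\lim_{n\to\infty}\frac{M_n(c)}n=\sup_{f\in\spec}\frac{\Frate(G,\mu)}{\log f(\Gamma)}.
\end{equation}
\end{theorem}
\begin{proof}
Call the supremum $\rho$. Since $\overline{K_2}\le\Gamma$, we have $\log f(\Gamma)\ge1$. For each $f$ we have $L_n(c)\le M_n(c)\log f(\Gamma)$, so $\liminf_nM_n(c)/n\ge\rho$ by Theorem~\ref{thm:main}.

Let $\epsilon\in(0,1)$. In Proposition~\ref{prop:uniform} choose a length $s\ge\max\{n_0,1/\epsilon\}$ with $\mu_s(S_s)\ge1-\epsilon(1-c)$. Put $J=G^{\boxtimes s}[S_s]$ and $m=\lceil s(\rho+\epsilon)\rceil$. Then $f(J)\le f(\Gamma^{\boxtimes m})$ for every $f$. By \eqref{eq:duality} and $\overline{K_2}\le\Gamma$, we get $J^{\boxtimes j}\le\Gamma^{\boxtimes(mj+o(j))}$.

Cut a string of length $n$ into $j=\lfloor n/s\rfloor$ blocks of length $s$ and a remainder. Call a block bad if it is not in $S_s$, and let $S$ be the set of strings with at most $\epsilon j$ bad blocks. By stationarity and Markov's inequality, $\mu_n(S)\ge c$.

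Encode a string in $S$ by a pair. The first component lists the positions and contents of the bad blocks, and the remainder. The second is the sequence of $j$ blocks with each bad block replaced by a fixed element of $S_s$. If two distinguishable strings have the same first component, they are distinguishable in a block that is bad for neither. Hence
\[
G^{\boxtimes n}[S]\le\overline{K_N}\boxtimes J^{\boxtimes j}\qquad\text{with }\log N\le j+(\epsilon j+1)s\log d.
\]
It follows that $\limsup_nM_n(c)/n\le(m+1)/s+\epsilon\log d\le\rho+3\epsilon+\epsilon\log d$. Let $\epsilon\to0$.
\end{proof}

\section{Markov chains}\label{sec:markov}

For a Markov chain, $-\log\mu_n$ is a sum of functions of consecutive pairs of letters. We have no such formula for $\imath_n$. We show instead that it is additive up to an error of bounded order, and that this suffices for a normal approximation.

Say that a family of random variables has \emph{exponential tails} if there are $C,\gamma>0$ such that every member $\xi$ satisfies $\Pr(|\xi|>s)\le C2^{-\gamma s}$ for all $s\ge0$. Call a sequence $(Z_n)_{n\ge1}$ of random variables, each of them bounded, \emph{almost additive} if for all $m,n\ge1$ there is a coupling
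\begin{equation}\label{eq:coupling}
Z_{m+n}=Z_m'+Z_n''+\xi
\end{equation}
in which $Z_m'$ and $Z_n''$ are independent and have the laws of $Z_m$ and $Z_n$, and the family of all the errors $\xi$ has exponential tails.

\begin{lemma}\label{lem:additive}
Let $G_n=G^{\boxtimes n}$ and let $\mu$ be a stationary Markov chain, irreducible on $\supp\mu_1$. Then $(\imath_n)$ is almost additive.
\end{lemma}
\begin{proof}
Let $\xi_{m,n}=\imath_{m+n}-\imath_m-\imath_n\circ T^m$. Almost surely,
\[
2^{\xi_{m,n}}=\frac{a_m\otimes a_n}{a_{m+n}},\qquad2^{-\xi_{m,n}}=\frac{\mu_{m+n}}{\mu_m\otimes\mu_n}\cdot\frac{b_m\otimes b_n}{b_{m+n}}.
\]
By the Markov property, $\mu_{m+n}\le p^{-1}\mu_m\otimes\mu_n$, where $p$ is the least positive value of $\mu_1$. Lemmas~\ref{lem:AB}(ii) and~\ref{lem:corner}(i) now give $\E\,2^{\xi_{m,n}}\le1$ and $\E\,2^{-\xi_{m,n}}\le1/p$. Thus $\mu(|\xi_{m,n}|>s)\le(1+1/p)2^{-s}$.

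It remains to make the two summands independent. Splitting $\imath_{n+j}$ in two ways gives, for $j\ge1$,
\[
\imath_n\circ T^j-\imath_n=\imath_j\circ T^n-\imath_j+\xi_{n,j}-\xi_{j,n}.
\]
Since $\E\,2^{\imath_j}\le d^j$, we get $\mu(|\imath_n\circ T^j-\imath_n|>s)\le Cd^j2^{-s/4}$. Fix $o\in\supp\mu_1$, let $\beta(x)=\min\{j\ge0:x_{j+1}=o\}$, and put $Y_n(x)=\imath_n(T^{\beta(x)}x)$. A union bound over $j\le s/(8\log d)$ gives
\[
\mu(|Y_n-\imath_n|>s)\le2C\,2^{-s/8}+\mu\bigl(\beta>s/(8\log d)\bigr).
\]
The tail of a hitting time in a finite irreducible chain decays geometrically. Hence the family $(Y_n-\imath_n)$ has exponential tails.

By the strong Markov property, $Y_n\circ T^m$ is independent of the first $m$ letters. Using auxiliary randomness, draw $Z_n''$ from the conditional law of $\imath_n$ given $Y_n=y$, evaluated at $y=Y_n\circ T^m$. Then $Z_n''$ is independent of $Z'_m=\imath_m$, and $(Z_n'',Y_n\circ T^m)$ has the law of $(\imath_n,Y_n)$. The error in \eqref{eq:coupling} is
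\[
\xi_{m,n}+(\imath_n-Y_n)\circ T^m+(Y_n\circ T^m-Z_n''),
\]
and each of the three terms has exponential tails.
\end{proof}

The next lemma is proved by repeated halving. Its second step follows the contraction method \cite{NR}. Its last step uses the idea that one convolution turns a weak distance from the normal law into a uniform one, which appears in \cite{mattner}. We also need Esseen's inequality \cite[Section XVI.3]{feller}. Suppose that two centered laws have characteristic functions $\phi$ and $g$, and that the second has a density bounded by $M$. Then for every $\tau>0$ their distribution functions differ by at most
\begin{equation}\label{eq:esseen}
\frac1\pi\int_{-\tau}^{\tau}\frac{|\phi(t)-g(t)|}{|t|}\,dt+\frac{24M}{\pi\tau}.
\end{equation}

\begin{lemma}\label{lem:BE}
If $(Z_n)$ is almost additive, there are $h\in\mathbb{R}$ and $\sigma\ge0$ such that $\E Z_n=nh+O(1)$ and $\sqrt{\Var Z_n}=\sigma\sqrt n+O(1)$. If $\sigma>0$, then
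\begin{equation}
\sup_{y\in\mathbb{R}}\bigl|\Pr(Z_n\le nh+y\sigma\sqrt n)-\Phi(y)\bigr|=O\Bigl(\frac{\log n}{\sqrt n}\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
The letter $C$ denotes constants that depend only on the sequence $(Z_n)$.

\emph{Step 1: moments.} We have $|\E Z_{m+n}-\E Z_m-\E Z_n|\le C$. Fekete's lemma, applied to $C+\E Z_n$ and to $C-\E Z_n$, gives $\E Z_n=nh+O(1)$. Centering preserves almost additivity, and a bounded shift does not affect the last assertion. We may therefore assume $\E Z_n=0$ and $h=0$.

Let $\sigma_n=\|Z_n\|_2$. By \eqref{eq:coupling},
\begin{equation}\label{eq:sigma}
\bigl|\sigma_{m+n}-(\sigma_m^2+\sigma_n^2)^{1/2}\bigr|\le C.
\end{equation}
Consecutive terms of the sequence $(2^{-j/2}\sigma_{2^jn})_{j\ge0}$ thus differ by at most $C2^{-j/2}$. It has a limit $s_n$ with $|s_n-\sigma_n|\le C$, and \eqref{eq:sigma} gives $s_{m+n}^2=s_m^2+s_n^2$. Hence $s_n=\sigma\sqrt n$ with $\sigma=s_1$. Assume from now on that $\sigma>0$.

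For $N\ge2$ we always put $m=\lfloor N/2\rfloor$ and $n=\lceil N/2\rceil$. Both lie in $[N/3,2N/3]$. Write \eqref{eq:coupling} as $Z_N=\Sigma_N+\xi$. We have $\|\Sigma_N\|_4^4=\|Z_m\|_4^4+\|Z_n\|_4^4+6\sigma_m^2\sigma_n^2$ and $m^2+n^2\le\frac59N^2$. So if $\|Z_k\|_4\le D_0\sqrt k$ for $k<N$, then $\|Z_N\|_4\le((5/9)^{1/4}D_0+C)\sqrt N$. Induction with $D_0$ large shows that $\|Z_N\|_4$ and $\|\Sigma_N\|_4$ are $O(\sqrt N)$.

\emph{Step 2: low frequencies.} Put $\phi_N(t)=\E e^{itZ_N}$, $g_N(t)=e^{-N\sigma^2t^2/2}$ and $\psi_N=\phi_N-g_N$. We show that
\begin{equation}\label{eq:low}
|\psi_N(t)|\le C|t|\bigl(1+Nt^2\log(2N)\bigr).
\end{equation}
The function $r(y)=e^{iy}-1-iy+y^2/2$ satisfies $|r'(y)|\le y^2/2$. For any two random variables $Y,Y'$ with finite fourth moments, therefore,
\begin{equation}\label{eq:r}
|\E r(tY)-\E r(tY')|\le|t|^3\|Y-Y'\|_2\bigl(\|Y\|_4^2+\|Y'\|_4^2\bigr).
\end{equation}
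Let $\zeta$ be standard normal and $\tilde\sigma^2=\sigma_m^2+\sigma_n^2$. Because the first two moments match,
\begin{align*}
\theta_N(t):=\phi_N(t)-e^{-\sigma_N^2t^2/2}&=\E r(tZ_N)-\E r(t\sigma_N\zeta),\\
\phi_m(t)\phi_n(t)-e^{-\tilde\sigma^2t^2/2}&=\E r(t\Sigma_N)-\E r(t\tilde\sigma\zeta).
\end{align*}
The second line has modulus at most $|\theta_m(t)|+|\theta_n(t)|$. Applying \eqref{eq:r} to the pairs $(Z_N,\Sigma_N)$ and $(\sigma_N\zeta,\tilde\sigma\zeta)$ gives $|\theta_N|\le|\theta_m|+|\theta_n|+CN|t|^3$. As $|\theta_1|\le C|t|^3$, induction yields $|\theta_N|\le C|t|^3N\log(2N)$. Finally, $|e^{-\sigma_N^2t^2/2}-g_N(t)|\le|t|\,|\sigma_N-\sigma\sqrt N|\le C|t|$. This proves \eqref{eq:low}.

\emph{Step 3: intermediate frequencies.} Fix $\alpha>0$ with $e^{-\sigma^2\alpha/2}\le1/8$. We claim that for a small enough $t_0\in(0,\sqrt\alpha)$,
\begin{equation}\label{eq:mid}
|\phi_N(t)|\le1/4\qquad\text{whenever }Nt^2\ge\alpha\text{ and }|t|\le t_0.
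\end{equation}
If $Nt^2\le3\alpha$, then \eqref{eq:low} gives $|\phi_N(t)|\le1/8+C|t|(1+3\alpha\log(6\alpha/t^2))$, which is at most $1/4$ for small $t_0$. If $Nt^2>3\alpha$, then $mt^2,nt^2\ge\alpha$. By induction on $N$ we get $|\phi_N(t)|\le|\phi_m(t)\phi_n(t)|+|t|\E|\xi|\le1/16+Ct_0\le1/4$, again for small $t_0$.

\emph{Step 4: induction.} Define
\[
J_N=\Bigl(\int_{-t_0}^{t_0}\frac{|\psi_N(t)|^2}{t^2}\,dt\Bigr)^{1/2},
\]
which is finite by \eqref{eq:low}. We prove $J_N\le DN^{-1/4}\log(2N)$ for a suitable $D\ge1$. The constants $C$ below do not depend on $D$. Put $\Lambda=\log(2N)$, suppose $1/\Lambda\le t_0$, and assume the bound for $m$ and $n$. Then $J_m,J_n\le3^{1/4}D\Lambda N^{-1/4}$.

We have $\phi_m\phi_n-g_N=\psi_mg_n+g_m\psi_n+\psi_m\psi_n$ and $\|g_k\|_{L^2(\mathbb{R})}\le Ck^{-1/4}$. Use \eqref{eq:esseen} with $\tau=1/\Lambda$ and the Cauchy--Schwarz inequality:
\begin{equation}\label{eq:kolm}
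\sup_y\Bigl|\Pr(\Sigma_N\le y)-\Phi\Bigl(\frac y{\sigma\sqrt N}\Bigr)\Bigr|\le\frac{C(J_m+J_n)}{N^{1/4}}+\frac{J_mJ_n}{\Lambda}+\frac{C\Lambda}{\sqrt N}\le\frac{CD^2\Lambda}{\sqrt N}.
\end{equation}
Since $\Pr(|\xi|>C\Lambda)\le1/N$, the final bound in \eqref{eq:kolm} also holds for $Z_N$ in place of $\Sigma_N$, with a larger $C$.

The function $\eta(y)=\Pr(Z_N\le y)-\Pr(\Sigma_N\le y)$ thus satisfies $\|\eta\|_{L^\infty}\le CD^2\Lambda/\sqrt N$. It also satisfies $\|\eta\|_{L^1}\le\E|\xi|\le C$. By Plancherel's theorem,
\begin{equation}\label{eq:planch}
\int_{\mathbb{R}}\frac{|\phi_N-\phi_m\phi_n|^2}{t^2}\,dt=2\pi\|\eta\|_{L^2}^2\le\frac{CD^2\Lambda}{\sqrt N}.
\end{equation}

By \eqref{eq:low}, the range $Nt^2\le3\alpha$ contributes at most $C\Lambda N^{-1/4}$ to $J_N$. On the rest of $[-t_0,t_0]$, write $\psi_N=(\phi_N-\phi_m\phi_n)+\psi_m\phi_n+g_m\psi_n$. There $|\phi_n|\le1/4$ by \eqref{eq:mid}, and $g_m\le1/4$. With \eqref{eq:planch} we get
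\[
J_N\le\frac{C\Lambda+CD\sqrt\Lambda}{N^{1/4}}+\frac{J_m+J_n}4\le\Bigl(\frac CD+\frac C{\sqrt\Lambda}+\frac{3^{1/4}}2\Bigr)\frac{D\Lambda}{N^{1/4}}.
\]
Note that $3^{1/4}/2<2/3$. Choose $N_0\ge2$ so that $C/\sqrt\Lambda\le1/6$ and $1/\Lambda\le t_0$ for $N\ge N_0$. Then choose $D\ge\max\{1,6C\}$ so that the claimed bound holds for $N<N_0$. This closes the induction. The version of \eqref{eq:kolm} for $Z_N$ now holds for all $N\ge N_0$, which proves the lemma.
\end{proof}

\begin{theorem}\label{thm:second}
Let $G$ be a graph on $\X$ and let $\mu$ be a stationary Markov chain, irreducible on $\supp\mu_1$. For every $f\in\spec$ the limit $\sigma^2=\lim_n\frac1n\Var\imath_n$ exists, and for every $c\in(0,1)$,
\begin{equation}\label{eq:second}
\min_{\substack{S\subseteq\X^n\\ \mu_n(S)\ge c}}\log f(G^{\boxtimes n}[S])=n\Frate(G,\mu)+\sigma\sqrt n\,\Phi^{-1}(c)+O(\log n).
\end{equation}
If $\sigma=0$, the remainder is $O(1)$.
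\end{theorem}
\begin{proof}
By Lemma~\ref{lem:additive}, Lemma~\ref{lem:BE} applies to $Z_n=\imath_n$, and $h=\Frate(G,\mu)$ by \eqref{eq:basic}. If $\sigma=0$, then $\imath_n-nh$ is bounded in $L^2$. The claim then follows from Chebyshev's inequality, \eqref{eq:upper}, and \eqref{eq:lower} with $\delta=c/2$.

If $\sigma>0$, let $t_\pm=nh+\sigma\sqrt n\,\Phi^{-1}(c)\pm C\log n$. For a large enough $C$, depending on $c$, and all large $n$, Lemma~\ref{lem:BE} gives $\mu(\imath_n\le t_+)\ge c$ and $\mu(\imath_n<t_-)\le c-n^{-1/2}$. By \eqref{eq:upper} and \eqref{eq:lower}, $t_--\frac12\log n\le L_n(c)\le t_+$.
\end{proof}

The order of the remainder cannot be lowered: for an edgeless graph and a memoryless source with $\sigma>0$, it equals $-\frac12\log n+O(1)$ \cite{strassen,KV}. We do not determine the logarithmic term for general graphs. An expansion of the form \eqref{eq:second} also holds for every letterwise function of an irreducible stationary chain. Indeed, by \cite[Theorem 6.7 and its proof]{TV}, its $L_n(c)$ and its $F$-rate equal those of the hidden chain equipped with the pullback graph.

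\section{Two counterexamples}\label{sec:examples}

The remaining two problems of \cite{TV} ask whether further properties of the Shannon entropy carry over to $F$. Both answers are negative for every spectral point. Problem 2.4 of \cite{TV} asks whether $F$ is strongly subadditive.

\begin{proposition}
There are graphs $\Gamma_1,\Gamma_2,\Gamma_3$ and a distribution $P$ on the product of their vertex sets, with marginals $P_{12},P_{23},P_2$, such that for every $f\in\spec$,
\begin{equation}
F(\Gamma_1\boxtimes\Gamma_2,P_{12})+F(\Gamma_2\boxtimes\Gamma_3,P_{23})<F(\Gamma_2,P_2)+F(\Gamma_1\boxtimes\Gamma_2\boxtimes\Gamma_3,P).
\end{equation}
\end{proposition}
\begin{proof}
Let $\Gamma_1$ and $\Gamma_3$ be edgeless on $\{0,1\}$, and let $\Gamma_2$ be the path of Example~\ref{ex:path}. Let $P$ be uniform on $(0,0,0)$, $(1,1,1)$, $(0,e,1)$ and $(1,e,0)$. The supports of $P_{12}$ and $P_{23}$ each induce two disjoint cliques, so the left side is at most $2$ by \ref{F1}. The four triples are pairwise distinguishable, so the last term on the right equals $2$. The marginal $P_2$ is the average of the point mass at $e$ and the uniform distribution on $\{0,1\}$. By concavity, $F(\Gamma_2,P_2)\ge1/2$.
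\end{proof}

Let $\mu^P$ be the stationary Markov chain whose first two letters have distribution $P$. Let $S_{n,\epsilon}$ be the set of $x\in\X^n$ for which $P^2_x$ is within $\epsilon$ of $P$ in total variation. Problem 5.4 of \cite{TV} asks whether these sets attain the $F$-rate as $\epsilon\to0$. They need not, so in Proposition~\ref{prop:uniform} pair frequencies do not suffice even for Markov chains.

\begin{proposition}
There are a graph $G$ on four vertices and an irreducible chain $\mu^P$ such that for every $f\in\spec$ and $\epsilon>0$,
\begin{equation}
\Frate(G,\mu^P)<1=\lim_{n\to\infty}\frac1n\log f(G^{\boxtimes n}[S_{n,\epsilon}]).
\end{equation}
\end{proposition}
\begin{proof}
Let $\X=\{0,1\}^2$, and join two letters when their first bits agree. Then $G^{\boxtimes n}$ is a disjoint union of $2^n$ cliques, and $f(G^{\boxtimes n}[S])$ is the number of cliques that $S$ meets. Let $Y_0,Y_1,\ldots$ be independent uniform bits and put $X_i=(Y_i,\,Y_{i-1}Y_{i+1})$. Let $P$ be the law of $(X_1,X_2)$. The process $(X_i)$ is ergodic and visits each letter infinitely often, so $\mu^P$ is irreducible.

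For large $n$, the string $X_1\ldots X_n$ lies in $S_{n,\epsilon}$ with probability at least $1/2$. The clique containing it is uniformly distributed. Hence $S_{n,\epsilon}$ meets at least $2^{n-1}$ cliques, and the limit is $1$.

Now let $(\tilde X_i)$ have law $\mu^P$, with first bits $\tilde Y_i$. By \cite[Example 4.7]{TV}, $\Frate(G,\mu^P)$ is the entropy rate of $(\tilde Y_i)$. Given $\tilde X_2$, the bits $\tilde Y_1$ and $\tilde Y_3$ are independent. Each has conditional mean $1$ if the second bit of $\tilde X_2$ is $1$, and $1/3$ otherwise. Therefore
\[
\E\,\tilde Y_1\tilde Y_3=\frac14+\frac34\cdot\frac19=\frac13\ne\frac14.
\]
So $(\tilde Y_1,\tilde Y_2,\tilde Y_3)$ is not uniform, and the entropy rate is at most $\frac13H(\tilde Y_1,\tilde Y_2,\tilde Y_3)<1$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AC} P.~H. Algoet and T.~M. Cover. Asymptotic optimality and asymptotic equipartition properties of log-optimum investment. \emph{Ann. Probab.} 16 (1988), 876--898.
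\bibitem{boreland} G.~Boreland. \emph{Information theoretic parameters for graphs and operator systems}. PhD thesis, Queen's University Belfast, 2020.
\bibitem{breiman} L.~Breiman. The individual ergodic theorem of information theory. \emph{Ann. Math. Statist.} 28 (1957), 809--811.
\bibitem{CKLMS} I.~Csisz\'ar, J.~K\"orner, L.~Lov\'asz, K.~Marton and G.~Simonyi. Entropy splitting for antiblocking corners and perfect graphs. \emph{Combinatorica} 10 (1990), 27--40.
\bibitem{FFF} K.~Fang, H.~Fawzi and O.~Fawzi. Generalized quantum asymptotic equipartition. arXiv:2411.04035.
\bibitem{feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, vol.~II, 2nd ed. Wiley, 1971.
\bibitem{gray} R.~M. Gray. \emph{Entropy and Information Theory}, 2nd ed. Springer, 2011.
\bibitem{GK} R.~M. Gray and J.~C. Kieffer. Asymptotically mean stationary measures. \emph{Ann. Probab.} 8 (1980), 962--973.
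\bibitem{han} T.~S. Han. \emph{Information-Spectrum Methods in Information Theory}. Springer, 2003.
\bibitem{hayashi} M.~Hayashi. Second-order asymptotics in fixed-length source coding and intrinsic randomness. \emph{IEEE Trans. Inform. Theory} 54 (2008), 4619--4637.
\bibitem{kieffer} J.~C. Kieffer. An ergodic theorem for constrained sequences of functions. \emph{Bull. Amer. Math. Soc.} 21 (1989), 249--254.
\bibitem{kiefferconverse} J.~C. Kieffer. Sample converses in source coding theory. \emph{IEEE Trans. Inform. Theory} 37 (1991), 263--268.
\bibitem{KV} I.~Kontoyiannis and S.~Verd\'u. Optimal lossless data compression: non-asymptotics and asymptotics. \emph{IEEE Trans. Inform. Theory} 60 (2014), 777--795.
\bibitem{KZ} I.~Kontoyiannis and J.~Zhang. Arbitrary source models and Bayesian codebooks in rate-distortion theory. \emph{IEEE Trans. Inform. Theory} 48 (2002), 2276--2290.
\bibitem{korner} J.~K\"orner. Coding of an information source having ambiguous alphabet and the entropy of graphs. In \emph{Transactions of the 6th Prague Conference on Information Theory}, 411--425, 1973.
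\bibitem{KoV} V.~Kostina and S.~Verd\'u. Fixed-length lossy compression in the finite blocklength regime. \emph{IEEE Trans. Inform. Theory} 58 (2012), 3309--3338.
\bibitem{lovasz} L.~Lov\'asz. On the ratio of optimal integral and fractional covers. \emph{Discrete Math.} 13 (1975), 383--390.
\bibitem{mattner} L.~Mattner. A convolution inequality, yielding a sharper Berry--Esseen theorem for summands Zolotarev-close to normal. arXiv preprint, 2022.
\bibitem{mcmillan} B.~McMillan. The basic theorems of information theory. \emph{Ann. Math. Statist.} 24 (1953), 196--219.
\bibitem{NR} R.~Neininger and L.~R\"uschendorf. A general limit theorem for recursive algorithms and combinatorial structures. \emph{Ann. Appl. Probab.} 14 (2004), 378--418.
\bibitem{OW} D.~Ornstein and B.~Weiss. The Shannon--McMillan--Breiman theorem for a class of amenable groups. \emph{Israel J. Math.} 44 (1983), 53--60.
\bibitem{shannon} C.~E. Shannon. A mathematical theory of communication. \emph{Bell System Tech. J.} 27 (1948), 379--423, 623--656.
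\bibitem{steele} J.~M. Steele. Kingman's subadditive ergodic theorem. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 25 (1989), 93--98.
\bibitem{strassen} V.~Strassen. Asymptotische Absch\"atzungen in Shannons Informationstheorie. In \emph{Transactions of the 3rd Prague Conference on Information Theory}, 689--723, 1962.
\bibitem{TV} T.~Tasn\'adi and P.~Vrana. Asymptotic equipartition property for a Markov source having ambiguous alphabet. arXiv:2207.13789.
\bibitem{vrana} P.~Vrana. Probabilistic refinement of the asymptotic spectrum of graphs. \emph{Combinatorica} 41 (2021), 873--904. arXiv:1903.01857.
\bibitem{zuiddam} J.~Zuiddam. The asymptotic spectrum of graphs and the Shannon capacity. \emph{Combinatorica} 39 (2019), 1173--1184.
\end{thebibliography}

\end{document}
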